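\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\set}[1]{\langle #1\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iu}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nt}{\medskip\noindent}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof that GKK $\tau$-matrices can be unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this note is Holtz's family $A_{n,k,t}$ of Toeplitz
Hessenberg matrices \cite{Ho1,Ho2}. She showed that they are GKK
$\tau$-matrices for all $n,k\in\N$ and $t\in(0,1)$, and that
$A_{2k+2,k,t}$ is unstable if $k\ge21$ and $t$ is small. A shorter proof
of both statements is given here. The first is read off from one formula
for the inverse matrix. The second comes from evaluating a trinomial and
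its derivative at one point, and is obtained for all $k\ge13$. The value
$13$ was suggested by computations in \cite[Section~1.3.5]{Ho2}.

Section~2 fixes the terminology, and Section~3 compares the argument with
the earlier ones. The entire proof is in Section~4. Section~5 records two
by-products, one of which is that $t$ need not be small. Section~6 lists
some remaining questions.

\section{Notation and matrix classes}

Write $\set n:=\{1,\dots,n\}$ and $x_+:=\max\{x,0\}$. The imaginary unit
is $\iu$. For a matrix $A$ of order $n$ and $\alpha,\beta\subseteq\set n$
of equal size, $A[\alpha,\beta]$ is the minor with rows $\alpha$ and
columns $\beta$. The principal submatrix on $\alpha$ is $A(\alpha)$, and
its determinant is $A[\alpha]$, with $A[\emptyset]:=1$. Inequalities
between matrices are entrywise. The spectral radius of $A$ is
$\varrho(A)$, and its least real eigenvalue is $l(A)$, with $l(A):=\infty$
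if there is none.

A {\em $P$-matrix\/} is one whose principal minors are all positive. It is
{\em GKK\/} if it is also {\em weakly sign-symmetric\/}, that is,
\[
A[\alpha,\beta]\,A[\beta,\alpha]\ge0
\qquad\text{whenever}\quad \#\alpha=\#\beta=\#(\alpha\cup\beta)-1 .
\]
A {\em $\tau$-matrix\/} is one for which
\[
0\le l(A(\alpha))\le l(A(\beta))<\infty
\qquad\text{whenever}\quad
\emptyset\ne\beta\subseteq\alpha\subseteq\set n .
\]
A matrix is {\em stable\/} if all its eigenvalues have positive real part.

\section{The stability conjectures and their disproof}

Carlson \cite{C2} conjectured that GKK matrices are stable. Engel and
Schneider \cite{ES} raised the same question for nonsingular
$\tau$-matrices, Varga \cite{V} proposed a sharper form of it, and
Hershkowitz \cite{He} conjectured stability for matrices lying in both
classes. Holtz refuted all four conjectures in \cite{Ho1}, where the
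$\tau$-property of $A_{n,k,t}$ is proved for $n\le2k+2$ and small $t$. Her
thesis \cite{Ho2} removes these two restrictions. I know of no other
proof.

The argument in \cite{Ho2} has three parts. Weak sign symmetry is
converted, by a theorem of Gantmacher, Krein and Carlson, into the
generalized Hadamard--Fischer inequalities, which are then verified by
successive inductions over index sets. The $\tau$-property is obtained by
another induction, from a recurrence for the characteristic polynomials.
Instability is deduced from a $4\times4$ minor with binomial entries and
the total nonnegativity of Hurwitz matrices.

None of these steps is needed below. What is kept from \cite{Ho1,Ho2} is
the family of matrices, the block form of their principal submatrices, the
use of a generating function, and the passage to $t=0$, which leads to the
trinomial in (\ref{tri}). All of this is derived again. Apart from basic
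facts on determinants and the continuity of eigenvalues, Section~4 uses
only the following textbook result.

\nt{\bf Theorem (Perron and Frobenius; see \cite[Sections 8.1, 8.3]{HJ}).}
{\em If $G$ and $H$ are square matrices with $0\le G\le H$, then
$\varrho(G)$ is an eigenvalue of $G$ and $\varrho(G)\le\varrho(H)$.}

\medskip
The tools that replace the omitted steps are known in other settings. The
inverse of a Hessenberg matrix is a matrix of rank one plus a triangular
matrix \cite{I,F}, and Proposition~1 is a version of this fact; for the
Toeplitz case see also \cite{S}. Applying the Perron--Frobenius theorem to
the inverse is a standard way to treat the least eigenvalue of an
$M$-matrix or a totally nonnegative matrix. The test in Section~4.4 is
borrowed from the usual proof of the Gauss--Lucas theorem. Finally, Holtz
herself found the checkerboard sign pattern of $A_{n,k,t}^{-1}$ for
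$n\le2k+2$ \cite[Proposition~4]{Ho2}, as a side result proved with the
Gohberg--Semencul formula. The observation made here is that the entries
of the inverse, with these signs removed, are nondecreasing in $n$, and
that this yields the GKK and $\tau$-properties together.

\section{The counterexample}

Let $A_n:=(a_{j-i})_{i,j=1}^n$, where the $a_j$ are real, $a_{-1}=1$, and
$a_j=0$ for $j<-1$. Put $b_j:=(-1)^ja_j$ and $d_n:=\det A_n$, with
$d_0:=1$ and $d_n:=0$ for $n<0$. Expansion along the first row gives
\begin{equation}\label{rec}
d_n=b_0d_{n-1}+b_1d_{n-2}+\dots+b_{n-1}d_0,\qquad n\in\N .
\end{equation}
Thus $d_1,d_2,\dots$ may be prescribed freely, and each $a_j$ is a
polynomial in them. By definition, $A_{n,k,t}$ is the matrix $A_n$
obtained from the choice
\[
d_m=t^{(m-k-1)_+},\qquad m\in\N .
\]
For $t\in(0,1)$, the ratio $d_{m-1}/d_m$ equals $1$ when $m\le k+1$ and
$1/t$ afterwards. Hence
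\begin{equation}\label{lc}
d_m>0\quad\text{for all } m\in\N,\qquad\text{and}\qquad
\frac{d_0}{d_1}\le\frac{d_1}{d_2}\le\frac{d_2}{d_3}\le\cdots .
\end{equation}
Sections 4.1--4.3 assume nothing but (\ref{lc}).

\subsection{The inverse of $A_n$}

Let $S:=\diag(1,-1,1,\dots)$ be of order $n$, and let
$G_n:=SA_n^{-1}S$. This is the inverse of $SA_nS=(b_{j-i})_{i,j=1}^n$.

\nt{\bf Proposition 1.} {\em The entries of $G_n$ are
\begin{equation}\label{inv}
g_n(i,j)=d_{j-1}\left(\frac{d_{n-i}}{d_n}
-\frac{d_{j-1-i}}{d_{j-1}}\right),\qquad i,j\in\set n .
\end{equation}
They satisfy $0\le g_n(i,j)\le g_{n+1}(i,j)$.}

\medskip
{\em Proof.} Since $b_{-1}=-1$, relation (\ref{rec}) and the conventions
on $d_n$ for $n\le0$ say that
\[
\sum_{p\in\Z}b_{p-i}\,d_{m-p}=-\delta_{i,m+1},\qquad i,m\in\Z .
\]
Fix $j\in\set n$ and put $x_p:=d_{j-1}d_{n-p}/d_n-d_{j-1-p}$ for $p\in\Z$.
Taking $m=n$ and $m=j-1$, one gets $\sum_p b_{p-i}x_p=\delta_{i,j}$ for
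$i\in\set n$. Only $p\in\set n$ contribute to this sum, because
$b_{p-i}=0$ for $p<0$, while $x_p=0$ for $p=0$ and for $p>n$. So
$(x_1,\dots,x_n)^T$ is the $j$th column of $G_n$, which is (\ref{inv}).

The quotient $d_{m-i}/d_m$ is zero for $0\le m<i$. For $m\ge i$, it is the
product of the $i$ consecutive ratios in (\ref{lc}) that end with
$d_{m-1}/d_m$. It is therefore nondecreasing in $m\ge0$, and both
inequalities follow from (\ref{inv}). \eop

\subsection{$A_n$ is GKK}

Split a nonempty set $\gamma\subseteq\set n$ into {\em runs\/}, i.e.,
maximal sets of consecutive integers, of lengths $m_1,\dots,m_\nu$. As
$a_j=0$ for $j<-1$,
\begin{equation}\label{block}
A_n(\gamma)\ \text{ is block upper triangular with diagonal blocks }\
A_{m_1},\dots,A_{m_\nu}.
\end{equation}
In particular, $A_n[\gamma]=d_{m_1}\cdots d_{m_\nu}>0$.

The pairs in the definition of weak sign symmetry are
$\alpha=\gamma\setminus\{p\}$, $\beta=\gamma\setminus\{q\}$, with $p\ne q$
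in $\gamma$. Index the rows and columns of $W:=A_n(\gamma)^{-1}$ by
$\gamma$. Cramer's rule gives
\[
A_n[\alpha,\beta]\,A_n[\beta,\alpha]=A_n[\gamma]^2\,w(p,q)\,w(q,p).
\]
By (\ref{block}), $W$ is block upper triangular with diagonal blocks
$A_{m_1}^{-1},\dots,A_{m_\nu}^{-1}$. If $p$ and $q$ lie in different runs,
then $w(p,q)w(q,p)=0$. If they are the $i$th and $j$th elements of one run
of length $m$, then $w(p,q)w(q,p)=g_m(i,j)g_m(j,i)\ge0$. This proves

\nt{\bf Proposition 2.} {\em If (\ref{lc}) holds, then every $A_n$ is
GKK.} \eop

\subsection{$A_n$ is a $\tau$-matrix}

The real eigenvalues of $A_m$ are positive, since
$\det(A_m+xI)=\sum_\gamma A_m[\gamma]\,x^{m-\#\gamma}>0$ for $x\ge0$.
Their reciprocals are the real eigenvalues of $G_m$. By Proposition~1,
$0\le\diag(G_m,0)\le G_{m+1}$, so the Perron--Frobenius theorem shows that
\[
l(A_m)=1/\varrho(G_m)
\]
is finite, positive, and nonincreasing in $m$. By (\ref{block}),
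$l(A_n(\gamma))=l(A_m)$, where $m$ is the length of the longest run of
$\gamma$. That length cannot decrease when $\gamma$ is enlarged. This
proves

\nt{\bf Proposition 3.} {\em If (\ref{lc}) holds, then every $A_n$ is a
$\tau$-matrix.} \eop

\subsection{$A_{2k+2,k,t}$ is unstable for $k\ge13$ and small $t$}

The entries of $A_{n,k,t}$ are polynomials in $t$, so the matrix is also
defined at $t=0$. By continuity, it suffices to find an eigenvalue of
$A_{2k+2,k,0}$ with negative real part.

In terms of formal power series, (\ref{rec}) states that
$\sum_{n\ge0}d_ns^n$ is the reciprocal of $1-\sum_{j\ge0}b_js^{j+1}$. For
the matrices $A_{n,k,t}$, taking differences of the $d_n$ gives
\[
\sum_{n\ge0}d_ns^n=\frac{1-h}{1-s},\qquad
h:=\frac{(1-t)s^{k+2}}{1-ts}.
\]
Subtracting $\lambda I$ only replaces $b_0$ by $b_0-\lambda$. Put
$z:=1-\lambda$ and compute modulo $s^{2k+4}$, so that $h^2\equiv0$:
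\begin{equation}\label{gf}
\sum_{n\ge0}\det(A_{n,k,t}-\lambda I)\,s^n
=\Bigl(\frac{1-s}{1-h}+\lambda s\Bigr)^{-1}
\equiv\frac1{1-zs}-\frac{(1-s)h}{(1-zs)^2}.
\end{equation}
At $t=0$ one has $h=s^{k+2}$, and the coefficient of $s^{2k+2}$ is
\begin{equation}\label{tri}
\det(A_{2k+2,k,0}-\lambda I)=z^{k-1}f(z),\qquad
f(z):=z^{k+3}-(k+1)z+k .
\end{equation}

It remains to show that one of the zeros $z_j$ of $f$ has $\Re z_j>1$. If
$\Re\zeta=1$ and $f(\zeta)\ne0$, then
\[
\Re\bigl(f'(\zeta)\overline{f(\zeta)}\bigr)
=|f(\zeta)|^2\,\Re\sum_j\frac1{\zeta-z_j}
=|f(\zeta)|^2\sum_j\frac{1-\Re z_j}{|\zeta-z_j|^2}.
\]
So it is enough to make the left side negative at a single such point.
Take
\[
\theta:=\frac{5\pi}{2(k+3)},\qquad
\zeta:=1+\iu\tan\theta=\frac{e^{\iu\theta}}{\cos\theta},\qquad
r:=\sec^{k+2}\theta>1 .
\]
Then $\zeta^{k+3}=\iu r/\cos\theta$ and
$\zeta^{k+2}=r(\sin\theta+\iu\cos\theta)$, whence
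\[
f(\zeta)=-1+\iu\,\frac{r-(k+1)\sin\theta}{\cos\theta},\qquad
f'(\zeta)=(k+3)\,r(\sin\theta+\iu\cos\theta)-(k+1),
\]
and
\begin{align}
\Re\bigl(f'(\zeta)\overline{f(\zeta)}\bigr)
&=k+1+(k+3)\,r\bigl(r-(k+2)\sin\theta\bigr)\notag\\
&<(k+3)\,r\Bigl(r+\frac1r-(k+2)\sin\theta\Bigr).\label{test}
\end{align}
The worst case is $k=13$. Indeed, for $k\ge13$ write $\theta=c\theta_0$,
where $\theta_0:=5\pi/32$ and $c:=16/(k+3)\le1$, and note that
$(k+2)c=16-c$. Since the sine is concave and the tangent is convex on
$[0,\theta_0]$,
\begin{align*}
(k+2)\sin\theta&\ge(16-c)\sin\theta_0\ge15\sin\theta_0=7.07\ldots,\\
\ln r=(k+2)\int_0^{\theta_0}c\tan(cu)\,du
&\le(16-c)\,c\,\ln\sec\theta_0\le15\ln\sec\theta_0 .
\end{align*}
Thus $1<r\le\sec^{15}\theta_0=6.58\ldots$, so $r+1/r<7$ and the right side
of (\ref{test}) is negative. Together with Propositions 2 and 3, this
establishes the main result.

\nt{\bf Theorem 1.} {\em For all $n,k\in\N$ and $t\in(0,1)$, the matrix
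$A_{n,k,t}$ is a GKK $\tau$-matrix. For each $k\ge13$ there is
$t(k)\in(0,1)$ such that $A_{2k+2,k,t}$ has an eigenvalue with negative
real part whenever $0<t<t(k)$.} \eop

\section{Further properties of the matrices}

Nothing in this section is needed for Theorem~1.

\subsection{Condition (\ref{lc}) is necessary}

Formula (\ref{inv}) requires only that $d_1,d_2,\dots$ be nonzero, and for
$n\ge2$ it gives
\[
g_n(1,n)\,g_n(n,1)=\frac{d_{n-1}^2-d_{n-2}d_n}{d_n^2}.
\]
Weak sign symmetry of $A_n$ makes the left side nonnegative. In view of
Propositions 1--3, one obtains

\nt{\bf Proposition 4.} {\em The matrices $A_n$, $n\in\N$, are all GKK if
and only if (\ref{lc}) holds. In that case they are $\tau$-matrices, and
$SA_n^{-1}S\ge0$ for every $n$.} \eop

\subsection{Instability when $t$ is not small}

\nt{\bf Proposition 5.} {\em For each $t_0\in(0,1)$ there is $K$ such that
$A_{2k+2,k,t}$ has an eigenvalue with negative real part for all $k\ge K$
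and $t\in(0,t_0]$.}

\medskip
{\em Proof.} By (\ref{gf}),
\[
\det(A_{2k+2,k,t}-\lambda I)=z^{2k+2}-\sum_{j=0}^k(1-t)t^ju_{k-j},
\qquad u_m:=z^m+m(z-1)z^{m-1}.
\]
Let $\lambda=-w/k$ with $|w|\le R$, so that $z=1+w/k$. Then
$|u_m|\le(1+R)e^R$ for $0\le m\le k$. For each fixed $j$, the term
$u_{k-j}$ tends to $(1+w)e^w$ uniformly as $k\to\infty$. The weights
$(1-t)t^j$, $j\ge0$, add up to $1$, and those with $j\ge J$ add up to at
most $t_0^J$. Hence the determinant tends to $e^w(e^w-1-w)$, uniformly for
$|w|\le R$ and $t\in(0,t_0]$.

The curve $w=\ln(y/\sin y)+\iu y$, $2\pi<y\le5\pi/2$, lies in the open
right half plane. On it, $e^w-1-w$ takes the real value
$y\cot y-1-\ln(y/\sin y)$. This tends to $+\infty$ as $y\to2\pi$ and is
negative at $y=5\pi/2$, so it vanishes somewhere on the curve. Rouch\'e's
theorem, applied on a small circle about that zero, finishes the proof.
\eop

\section{Open problems}

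Two questions are not settled by the arguments above.

\begin{description}
\item{1.} What is the least order of an unstable GKK $\tau$-matrix
\cite[Problem~3a]{HS}? It is at least $5$ by \cite{C2} and at most $28$ by
Theorem~1.

\item{2.} What is the least order of an unstable matrix $A_n$ satisfying
(\ref{lc})? By (\ref{rec}), this is a question about log-concave sequences
alone.
\end{description}

\end{document}
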